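\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm,vmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\mathrm{t}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rmk}[Thm]{Remark}

\begin{document}

\title{On Jacobi--Weierstrass mock modular forms as pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfes, Funke, Mertens, and Rosu attached to each rational newform of weight $k\geq2$ a vector-valued polar harmonic weak Maass form whose shadow is given by that newform. We give a short proof of their theorem by writing this form as the pullback of a periodic function along a holomorphic map to a complex torus. The proof applies to every theta function that they allow, and it also yields principal parts at the cusps.
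\end{abstract}
\maketitle

\section{Introduction}

Harmonic weak Maass forms transform like modular forms, but are only required to be annihilated by the Laplacian. Bruinier and Funke \cite{BF} showed that the operator
\[
\xi_\kappa=2iv^\kappa\,\overline{\frac{\partial}{\partial\overline\tau}},\qquad \tau=u+iv,
\]
maps those of weight $\kappa$ onto the cusp forms of weight $2-\kappa$. The image of a form is known as its \emph{shadow}. Explicit forms with a prescribed shadow can be obtained, for instance, from Poincar\'e series \cite{BO} and, in the CM case, from theta lifts \cite{ELS}.

For a newform $f$ of weight $2$ with rational coefficients there is a geometric construction, due to Guerzhoy \cite{Gue} and to Alfes, Griffin, Ono, and Rolen \cite{AGOR}. The periods of $f$ span a lattice $\Lambda$, and integrating $f$ maps the modular curve to $\CC/\Lambda$. Along this map one pulls back Eisenstein's completion of the Weierstrass $\zeta$-function,
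\[
\zeta^*_\Lambda(z)=\zeta_\Lambda(z)-S(\Lambda)z-\frac{\pi}{\Vol(\Lambda)}\overline z,
\]
where $S(\Lambda)$ is the constant that makes it $\Lambda$-periodic.

\smallskip

Alfes, Funke, Mertens, and Rosu \cite{AFMR} extended this to all weights. Let $f$ be a newform of weight $k\geq2$ with rational coefficients for a group $\Gamma$ with $\Gamma_1(N)\subset\Gamma\subset\SL_2(\ZZ)$. Let $\Lambda_f$ be its period lattice, and put
\[
\E_f(\tau)=\int_\tau^\infty f(t)(te_1+e_2)^{k-2}\,dt\ \in\ \Sym^{k-2}(\CC^2)\simeq\CC^{k-1}.
\]
In the standard case, the \emph{completed Jacobi--Weierstrass $\zeta$-function} $\widehat\zeta$ applies $\zeta^*_{\Lambda_f}$ to each coordinate of $\CC^{k-1}$. Written in one fixed basis, the function constructed in \cite{AFMR} is
\begin{equation}\label{eq:F}
F(\tau,M)=M\,\widehat\zeta\bigl(M^{-1}\E_f(\tau)\bigr),\qquad M\in\SL_2(\ZZ).
\end{equation}
We regard $F(\tau)=F(\tau,\cdot)$ as an element of the space $V$ of all maps $\SL_2(\ZZ)\to\Sym^{k-2}(\CC^2)$. Our aim is a simple proof of their main result \cite[Theorem 1.2]{AFMR}.

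\begin{Thm}[Alfes--Funke--Mertens--Rosu]\label{thm:intro}
Formula \eqref{eq:F} defines a $V$-valued polar harmonic weak Maass form of weight $0$ for $\Gamma$, and
\[
\xi_0F(\tau,M)=\frac{2\pi i}{\Vol(\Lambda_f)}f(\tau)(\tau e_1+e_2)^{k-2}.
\]
\end{Thm}

We prove the general version \cite[Theorem 5.3]{AFMR}, in which $\widehat\zeta$ comes from the theta function of a positive definite lattice, as Theorem~\ref{thm:main}.

The idea is to remove the representation $V$ from the problem. Modularity of $F$ means that $M^{-1}F(\tau,M)$ is an ordinary function on $\Gamma\backslash(\HH\times\SL_2(\ZZ))$. This Riemann surface carries an analogue of the modular parametrization, namely
\[
J\colon\Gamma\backslash(\HH\times\SL_2(\ZZ))\longrightarrow(\CC/\Lambda_f)^{k-1},\qquad J(\tau,M)=M^{-1}\E_f(\tau),
\]
and $M^{-1}F=\widehat\zeta\circ J$. So $F$ is modular. Moreover, $J$ is holomorphic and $\widehat\zeta$ is meromorphic up to an antilinear term, which gives both the harmonicity and the shadow.

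The construction, and the plan of combining a periodic function with an Eichler integral, belong to \cite{Gue,AGOR,AFMR}. The description of $\zeta^*_\Lambda$ by a theta function is taken from Rolen \cite{Rol}. The only earlier proof known to us is the one in \cite{AFMR}. It passes through a $\sigma$-function in several variables and its quasi-periods, directional derivatives of the theta function, explicit base change matrices, and a computation of the shadow in a moving basis. None of these is needed here, and we use no result of that paper. We also settle two points that are not addressed there. We bound the theta function from below along the Eichler integral near the cusps, and we show that it never vanishes identically along it.

\begin{rmk}\label{rmk:reading}
Numbers and comments refer to the arXiv version of \cite{AFMR}. Three details of the statement require care.
\begin{enumerate}
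\item We normalize $\xi_0$ as in \cite{BF}, which gives the constant stated in \cite{AFMR}. The definition of $\xi_0$ printed there has the opposite sign and would negate the shadow.
\item At the cusps, the property checked in \cite{AFMR} is linear exponential growth. We prove the stronger statement that $F$ has principal parts whose coefficients are rational in $\tau$, and constant if $k=2$. Constant coefficients, as in the scalar definition \cite[Section 2.1]{AFMR}, cannot be required for $k>2$ (Section~\ref{ex:delta}).
\item In the general version the shadow involves a Gram matrix acting in the basis determined by $M$. Contrary to a claim in \cite{AFMR}, the result is independent of $M$ only when this matrix is scalar, as it is in Theorem~\ref{thm:intro} (Section~\ref{ex:cm}).
\end{enumerate}
\end{rmk}

Section~\ref{sec:prelim} fixes notation and constructs $J$. Section~\ref{sec:zeta} establishes the two properties of $\widehat\zeta$ that we use, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:poles}, which is not needed for Theorem~\ref{thm:intro}, shows that $F$ is defined for every theta function. Two examples follow in Section~\ref{sec:examples}.

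\section{Preliminaries}\label{sec:prelim}

We fix $k\geq2$ and $\Gamma_1(N)\subset\Gamma\subset\SL_2(\ZZ)$, and abbreviate $m=k-2$, $g=k-1$, and $q=e^{2\pi i\tau/N}$. Asymptotic statements refer to $v\to\infty$, uniformly for bounded $u$.

\subsection{Symmetric powers}
A matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ acts on $\Sym^m(\CC^2)$ from the left through $e_1\mapsto ae_1+ce_2$ and $e_2\mapsto be_1+de_2$. We identify this space with $\CC^g$ by means of the basis $\binom m\ell e_1^\ell e_2^{m-\ell}$, $0\leq\ell\leq m$. Then $X(t):=(te_1+e_2)^m=(1,t,\dots,t^m)^\tr$, and
\begin{equation}\label{eq:X}
MX(t)=\bigl((at+b)^\ell(ct+d)^{m-\ell}\bigr)_{0\leq\ell\leq m}=(ct+d)^mX(Mt).
\end{equation}
Comparing coefficients of $t$ shows that $M$ acts by an integral matrix. Hence it commutes with complex conjugation and preserves $\Lambda^g$ for every lattice $\Lambda\subset\CC$.

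\subsection{Polar harmonic weak Maass forms}
The group $\Gamma$ acts on $V$ by $(\rho(\gamma)\phi)(M)=\gamma\,\phi(\gamma^{-1}M)$. As in \cite{AFMR}, analytic conditions on a $V$-valued function are imposed for each $M$ separately, and the poles may depend on $M$.

\begin{Def}\label{def:maass}
We call $F$ a \emph{polar harmonic weak Maass form of weight $0$} for $\Gamma$ and $\rho$ if the following hold.
\begin{enumerate}
\item We have $F(\gamma\tau)=\rho(\gamma)F(\tau)$ for $\gamma\in\Gamma$. Equivalently, $M^{-1}F(\tau,M)$ is invariant under $(\tau,M)\mapsto(\gamma\tau,\gamma M)$.
\item Each $F(\cdot,M)$ is locally the sum of a meromorphic and a harmonic function.
\item For all $\sigma,M\in\SL_2(\ZZ)$ there are $n_0\geq0$, $\varepsilon>0$, and $r_n\in\CC(\tau)^g$, constant if $k=2$, such that
\[
F(\sigma\tau,M)=\sum_{n=-n_0}^0r_n(\tau)q^n+O(e^{-\varepsilon v}).
\]
\end{enumerate}
\end{Def}

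In particular, $F$ grows at most linear exponentially at every cusp. For $k=2$, condition (3) is the usual one. Coefficients depending on $\tau$ are familiar from the logarithmic vector-valued modular forms of Knopp and Mason \cite{KM}.

\subsection{Eichler integrals}
For a cusp form $f$ of weight $k$ we write $\E_f(\tau)=\int_\tau^\infty f(t)X(t)\,dt$ and $J(\tau,M)=M^{-1}\E_f(\tau)$. From now on, $f\in S_k(\Gamma)$ is non-zero and $\Lambda\subset\CC$ is a lattice such that
\begin{equation}\label{eq:periods}
\int_{\gamma\infty}^\infty f(t)X(t)\,dt\in\Lambda^g\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
If $f$ is a newform with rational coefficients, then the integrals of $f(t)t^\ell\,dt$, $0\leq\ell\leq m$, between pairs of cusps generate a lattice $\Lambda_f\subset\CC$; see \cite{Sho} and \cite[Chapters 8 and 10]{Ste}. Thus $\Lambda=\Lambda_f$ satisfies \eqref{eq:periods}. This classical fact is needed to state Theorem~\ref{thm:intro}, and it is quoted for the same purpose in \cite{AFMR}.

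The next lemma is a form of the cocycle relation of Eichler and Shimura \cite{Shi}.

\begin{Lem}\label{lem:J}
For $\gamma\in\Gamma$ we have $J(\gamma\tau,\gamma M)\equiv J(\tau,M)\pmod{\Lambda^g}$.
\end{Lem}

\begin{proof}
Let $\sigma\in\SL_2(\ZZ)$. Split the path from $\sigma\tau$ to $\infty$ at $\sigma\infty$, and substitute $t\mapsto\sigma t$ in the first part. By \eqref{eq:X},
\begin{equation}\label{eq:cocycle}
\E_f(\sigma\tau)=\sigma\,\E_{f|_k\sigma}(\tau)+\int_{\sigma\infty}^\infty f(t)X(t)\,dt.
\end{equation}
Now take $\sigma=\gamma$, use $f|_k\gamma=f$ and \eqref{eq:periods}, and apply $(\gamma M)^{-1}$.
\end{proof}

\section{The completed Jacobi--Weierstrass $\zeta$-function}\label{sec:zeta}

Write $\Lambda=\omega(\ZZ+\ZZ\tau_0)$ with $\tau_0\in\HH$. Let $G$ be a positive definite symmetric integral $g\times g$ matrix, and let $\alpha\in\RR^g$. For $z\in\CC^g$ put
\[
\theta(z)=\sum_{n\in\alpha+\ZZ^g}\exp\bigl(\pi i\tau_0\,n^\tr Gn+2\pi i\,n^\tr G(z/\omega+\alpha)\bigr).
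\]
This function is entire. It is not identically zero, being a Fourier series with distinct frequencies and non-zero coefficients.

\begin{Def}
With $\nabla=(\partial/\partial z_0,\dots,\partial/\partial z_m)^\tr$, we set
\begin{equation}\label{eq:zeta}
\widehat\zeta(z)=\frac{\nabla\theta(z)}{\theta(z)}+\frac{2\pi i}{\omega}\,G\,\frac{\Imm(z/\omega)}{\Imm\tau_0}.
\end{equation}
\end{Def}

For $\alpha=0$ this is the function that \cite[Section 4]{AFMR} attaches to a lattice with Gram matrix $G$, rescaled from $\ZZ+\ZZ\tau_0$ to $\Lambda$. The \emph{standard case} is $G=I$ and $\alpha=(\frac12,\dots,\frac12)^\tr$. Then $\theta$ is a product of odd Jacobi theta functions in the individual coordinates, and $\widehat\zeta(z)=(\zeta^*_\Lambda(z_\ell))_\ell$ by \cite{Rol}.

\begin{Lem}\label{lem:zeta}
The function $\widehat\zeta$ and the zero set of $\theta$ are invariant under $\Lambda^g$. Moreover, there is an entire map $\psi\colon\CC^g\to\CC^g$ with
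\begin{equation}\label{eq:split}
\widehat\zeta(z)=\frac{\psi(z)}{\theta(z)}-\frac{\pi}{\Vol(\Lambda)}G\overline z.
\end{equation}
\end{Lem}

\begin{proof}
Let $\lambda=\omega(\mu\tau_0+\nu)$ with $\mu,\nu\in\ZZ^g$. Shifting the index of summation by $\mu$ gives $\theta(z+\lambda)=c_\lambda e^{-2\pi i\mu^\tr Gz/\omega}\theta(z)$ with a constant $c_\lambda\neq0$. So translation by $\lambda$ preserves the zeros of $\theta$, subtracts $2\pi iG\mu/\omega$ from the first term of \eqref{eq:zeta}, and adds the same vector to the second. For \eqref{eq:split}, use $2i\Imm w=w-\overline w$ and $\Vol(\Lambda)=|\omega|^2\Imm\tau_0$, and absorb the term linear in $z$ into $\psi/\theta$.
\end{proof}

\section{Jacobi--Weierstrass forms as polar harmonic weak Maass forms}\label{sec:main}

Let $F(\tau,M)=M\widehat\zeta(J(\tau,M))$. This is the definition \cite[(5.3)]{AFMR}. Indeed, $J(\tau,M)$ is the Eichler integral formed with the basis $(e_1,e_2)M^{-1}$, and $Mw$ is the vector with coordinates $w$ with respect to $(e_1,e_2)M$.

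The definition presupposes that
\begin{equation}\label{eq:nonzero}
\theta(J(\cdot,M))\not\equiv0\qquad\text{for every }M\in\SL_2(\ZZ).
\end{equation}
In the standard case this is clear: $\theta$ is a product of non-zero entire functions of one coordinate each, and every coordinate of $J(\cdot,M)$ has non-zero derivative by \eqref{eq:X}. Proposition~\ref{prop:nonzero} shows that \eqref{eq:nonzero} always holds.

\begin{Thm}\label{thm:main}
For all $f$, $\Lambda$, $G$, and $\alpha$ as above, $F$ is a polar harmonic weak Maass form of weight $0$ for $\Gamma$ and $\rho$, and
\[
\xi_0F(\tau,M)=\frac{2\pi i}{\Vol(\Lambda)}f(\tau)\,MGM^{-1}(\tau e_1+e_2)^{k-2}.
\]
\end{Thm}

Here $MGM^{-1}$ is the matrix $G$ acting on coordinates with respect to $(e_1,e_2)M$, which is how it acts in the proof of \cite[Theorem 5.3]{AFMR}. Theorem~\ref{thm:intro} is the standard case with $\Lambda=\Lambda_f$.

For the cusps we need a lemma on power series.

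\begin{Lem}\label{lem:cusp}
Let $z=C+q\sum_{j=0}^m\tau^jh_j(q)$, where $C\in\CC^g$ and the $h_j$ are holomorphic maps from the unit disc to $\CC^g$. If $\theta(z)$ is not identically zero as a function of $\tau\in\HH$, then $\psi(z)/\theta(z)$ has an expansion as in Definition~\ref{def:maass}\,(3).
\end{Lem}

\begin{proof}
Treat $\tau$ and $q$ as independent variables and expand $\theta(z)=\sum_{n\geq0}p_n(\tau)q^n$. By the chain rule the $p_n$ are polynomials, constant if $m=0$. As $z$ is bounded on the set $|\tau|\geq1$, $|q|\leq\frac12|\tau|^{-m}$, Cauchy's estimate gives $|p_n(\tau)|\leq B(2|\tau|^m)^n$ for $|\tau|\geq1$, with a constant $B$. The same applies to $\psi(z)$.

Now restore $q=e^{2\pi i\tau/N}$, which decays faster than any power of $\tau$. In either series, the terms of index at least $n$ sum to $O(|\tau^mq|^n)$. Hence $\theta(z)\sim p_{n_0}(\tau)q^{n_0}$, where $p_{n_0}$ is the first non-zero coefficient. Divide the series for $\psi(z)$ by that for $\theta(z)$ over the field $\CC(\tau)$, and let $P$ consist of the terms of exponent at most $0$. All powers up to $q^{n_0}$ cancel in $\psi(z)-P\theta(z)$, so the tail bound shows that this difference is $O(|\tau|^c|q|^{n_0+1})$ for some $c$. Therefore $\psi(z)/\theta(z)=P+O(|\tau|^c|q|)$.
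\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:J} and~\ref{lem:zeta}, the function $M^{-1}F=\widehat\zeta\circ J$ is $\Gamma$-invariant. This is condition (1).

By \eqref{eq:split},
\[
F(\tau,M)=M\frac{\psi(J(\tau,M))}{\theta(J(\tau,M))}-\frac{\pi}{\Vol(\Lambda)}MGM^{-1}\,\overline{\E_f(\tau)}.
\]
The first term is meromorphic and the second is antiholomorphic, which gives (2). The operator $\xi_0$ kills the first term and sends $\overline{\E_f}$ to $2i\E_f'=-2ifX$. Since $MGM^{-1}$ is real, the formula for the shadow follows.

Finally, let $\sigma\in\SL_2(\ZZ)$. Then $f|_k\sigma$ is a cusp form for $\Gamma(N)$, hence a power series in $q$ without constant term. Integrating it term by term in \eqref{eq:cocycle} shows that $z=J(\sigma\tau,M)$ has the shape required in Lemma~\ref{lem:cusp}. That lemma, together with \eqref{eq:split} and $\overline z=\overline C+O(|\tau^mq|)$, gives (3).
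\end{proof}

\begin{rmk}
If $\widehat\zeta$ is replaced by $G^{-1}\widehat\zeta$, the same proof gives the shadow $\frac{2\pi i}{\Vol(\Lambda)}f(\tau)X(\tau)$ for every $G$ and every $M$.
\end{rmk}

\section{The theta divisor and poles}\label{sec:poles}

We now check that the Eichler integral cannot lie entirely in the polar set of $\widehat\zeta$. We use the following theorem of Weyl \cite{Wey}. If every non-trivial integral linear combination of $P_1,\dots,P_d\in\RR[x]$ is non-constant with irrational leading coefficient, then the points $(P_1(n),\dots,P_d(n))$, $n\geq1$, are dense in $\RR^d/\ZZ^d$.

\begin{Prop}\label{prop:nonzero}
Condition \eqref{eq:nonzero} holds for all $G$ and $\alpha$.
\end{Prop}

\begin{proof}
The set $D=\{z:\theta(M^{-1}z)=0\}$ is closed, is invariant under $\Lambda^g$, and has empty interior. Suppose that it contains the image of $\E_f=(\E_0,\dots,\E_m)^\tr$. The set $U=\E_0(\HH)$ is open, because $\E_0'=-f\neq0$. Choose $\tau$ such that $w=\E_0(\tau)$ equals $\omega(x+y\tau_0)$ with real numbers $1,x,y$ linearly independent over $\QQ$. Since $f$ has period $1$,
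\[
\E_\ell(\tau+n)=\int_\tau^\infty f(t)(t+n)^\ell\,dt
\]
is a polynomial in the integer $n$ with leading term $wn^\ell$. Its real coordinates in the basis $\omega,\omega\tau_0$ have leading terms $xn^\ell$ and $yn^\ell$. Weyl's theorem applies to the $2m$ real polynomials with $1\leq\ell\leq m$, while $\E_0(\tau+n)=w$ for all $n$. Hence $D$ contains $\{w\}\times\CC^m$. Such $w$ are dense in $U$, so $D$ contains the open set $U\times\CC^m$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples justify parts (2) and (3) of Remark~\ref{rmk:reading}.

\subsection{The principal part for $\Delta$}\label{ex:delta}
Take $f=\Delta=e^{2\pi i\tau}+\cdots$ in the standard case. We have $\E_\ell(\tau)\sim-\tau^\ell e^{2\pi i\tau}/(2\pi i)$, and $\zeta^*_\Lambda(z)\sim1/z$ as $z\to0$. So the $\ell$-th coordinate of $F(\tau,I)$ satisfies
\[
F(\tau,I)_\ell\sim-2\pi i\,\tau^{-\ell}e^{-2\pi i\tau}.
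\]
For $\ell\geq1$, no Fourier polynomial with constant coefficients behaves in this way. The same computation applies to every rational newform of weight $k>2$.

\subsection{The shadow for a CM form}\label{ex:cm}
Take the newform $f=\eta(4\tau)^6\in S_3(\Gamma_1(16))$ and $G=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. For $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, Theorem~\ref{thm:main} gives
\[
\xi_0F(\tau,I)=\frac{2\pi if(\tau)}{\Vol(\Lambda_f)}\begin{pmatrix}2+\tau\\2\tau+1\end{pmatrix},\qquad
\xi_0F(\tau,S)=\frac{2\pi if(\tau)}{\Vol(\Lambda_f)}\begin{pmatrix}2-\tau\\2\tau-1\end{pmatrix}.
\]
In general the vectors $X(\tau)$ span $\CC^g$, so the shadow is independent of $M$ exactly when $G$ commutes with the action of $\SL_2(\ZZ)$. By Schur's lemma, this happens exactly when $G$ is scalar.

\end{document}
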